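# Decoherence of a Self-Interacting Field in de Sitter Spacetime beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a $\lambda\phi^4$ field in four-dimensional de Sitter spacetime. The modes longer than a critical wavelength form the system, and the others form the environment. The field is regulated on a comoving lattice of arbitrary spacing, and no other approximation is made. Let $M^2=m^2+12\xi H^2\ge0$, and let $\Delta=\frac32-\sqrt{\frac94-M^2/H^2}$.

For every $\lambda>0$ we prove that there is a sharp threshold at $M^2=27H^2/16$. Below it, the entropy of the reduced density matrix grows at late times by exactly $3-4\Delta$ per mode and per e-fold, and the off-diagonal elements in the field basis decay exponentially. This range includes the massless, minimally coupled field. At the threshold the entropy grows logarithmically in time. Above it, and in particular for conformal coupling, the entropy stays bounded. These estimates are uniform in the volume, allow non-Gaussian initial states, and hold for any ratio of the critical wavelength to the Hubble radius.

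*Keywords:* Quantum to classical transition – Decoherence – Entanglement entropy – Quantum field theory – Cosmology

## 1. Introduction

The purpose of this work is to determine when the long wavelength modes of a self-interacting field lose their quantum coherence during inflation. A classical description of these modes needs two ingredients: correlations between coordinates and momenta, and suppression of the interference between field configurations. We will establish the first and use it to prove the second.

Following Starobinsky's separation of scales [1], Lombardo and Mazzitelli [2,3] divided a $\lambda\phi^4$ field into a system, with comoving wavenumbers $k<\Lambda$, and an environment. They computed the diffusion coefficients of the master equation to order $\lambda^2$ for a massless, conformally coupled field. From the size of these coefficients they concluded that all the system modes decohere only if $\Lambda^{-1}$ is initially at least the Hubble radius. The thesis [3] left three tasks open: to examine the off-diagonal elements themselves, to treat minimal coupling, and to go beyond perturbation theory.

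Minimal coupling was later treated at the same order [4]. Momentum-space entanglement [5] has been computed perturbatively in de Sitter spacetime [6], and its growth can signal the breakdown of the expansion [7]. Nelson [8] traced decoherence to a rapidly growing non-Gaussian phase of the wave function (see also [9]). Late times have been reached through Gaussian entropies and resummations [10–12], and in quadratic models, where the outcome depends on the masses [13]. Tensor networks give numerical results in two spacetime dimensions [14].

On the rigorous side, linear entropy growth with an exact rate was proved for quadratic Hamiltonians, first for Gaussian states [15] and then for general ones [16]. Those theorems do not cover our problem, since a homogeneous quadratic Hamiltonian does not couple long and short modes. To our knowledge, no late-time rate has been proved for a self-interacting field in de Sitter spacetime at fixed coupling.

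We obtain that rate here. For a system of $N$ modes, the von Neumann entropy satisfies

$$
\lim_{t\to\infty}\frac{S(t)}{NHt}=
\begin{cases}3-4\Delta, & 0\le M^2<27H^2/16,\\[2pt] 0, & M^2\ge 27H^2/16.\end{cases}\tag{1}
$$

The exponent can be guessed from the growth $a^3\phi^4\sim a^{3-4\Delta}$ of the first-order phase. However, the higher orders also grow when $\Delta\le1/2$, and the covariance of a non-Gaussian state bounds its entropy only from above. The main work is therefore a lower bound.

In Section 2 we define the model. In Section 3 we bound the moments of the field. In Section 4 we show that the momentum becomes sharply correlated with a nonlinear function of the field. In Section 5 we derive the entropy and the off-diagonal elements; the precise results are Eqs. (24), (25) and (27). Section 6 contains our conclusions.

## 2. The model: system and environment

We set $\hbar=H=1$, so that $a=e^t$, and start at $t=0$. Space is a periodic cubic lattice with comoving spacing $\ell$ and $n=L^3$ sites, with $L$ even. In terms of $q_j=\ell^{3/2}\phi_j$ and $g=\lambda/6\ell^3$, the Hamiltonian for the interaction $\lambda\phi^4/4!$ is

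$$
\hat H=\sum_j\left[\frac{\pi_j^2}{2a^3}-\frac a2\,q_j(\nabla^2q)_j+a^3\Big(\frac{M^2}2q_j^2+\frac g4q_j^4\Big)\right],\tag{2}
$$

where $(\nabla^2q)_j=\ell^{-2}\sum_{i\sim j}(q_i-q_j)$. With $v_j=a^{-3}\pi_j$, the equations of motion are

$$
\dot q_j=v_j,\qquad \dot v_j=-3v_j-M^2q_j-gq_j^3+a^{-2}(\nabla^2q)_j,\tag{3}
$$

and $[q_j,v_j]=i\hbar_t$, with $\hbar_t=a^{-3}$. The value $M^2=27/16$ corresponds to $\Delta=3/4$.

The *system* consists of the $N$ real Fourier modes with $|\vec k|<\Lambda$, and the *environment* consists of the rest. We require only that $\Lambda$ be at most half the ultraviolet cutoff, $0<\Lambda\le\pi/2\ell$. Since $\ell$ is arbitrary, so is $\Lambda/H$. Everything below also applies to any subset of these modes that is symmetric under $\vec k\to-\vec k$.

Let $\Pi$ be the orthogonal projector on the system in $\mathbb R^n$. Let $\sigma$ be multiplication by the checkerboard sign $\sigma_j=\pm1$. It shifts every component of $\vec k$ by $\pi/\ell$, and so it maps the system into the environment:

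$$\Pi\sigma\Pi=0.\tag{4}$$

The initial state is any normalized Schwartz wave function. We fix numbers $K_s$ such that

$$\langle q_j^{2s}+\pi_j^{2s}\rangle_{t=0}\le K_s\qquad\text{for all } j \text{ and } s=1,2,\dots\tag{5}$$

The letter $C$ denotes constants that may depend on $M,\lambda,\ell$, the $K_s$, and auxiliary parameters $s,\delta,\epsilon$. *They never depend on $L$, $\Lambda$, the site or the time.* "Late times" means $t\ge t_0$, where $t_0$ is a constant of this kind.

The state remains a Schwartz function. In terms of $aq$ and conformal time, the Hamiltonian is a fixed anharmonic operator plus a time-dependent mass term of lower order. Such an evolution preserves the domains of all powers of that operator [17]. This justifies the differentiations made below.

We write $\rho_{\rm r}$ for the reduced density matrix and $S=-{\rm Tr}\,\rho_{\rm r}\ln\rho_{\rm r}$. Suppose that canonical pairs $(Q_j,P_j)$ are obtained from $(q_j,\pi_j)$ by the same linear map at every site. Such a map respects the splitting. Since $N$ unit oscillators of total mean energy $E$ have entropy at most $N+N\ln(E/N)$,

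$$\langle Q_j^2+P_j^2\rangle\le A\ \text{ for all } j\quad\Longrightarrow\quad S\le N\ln A+n.\tag{6}$$

## 3. Evolution in phase space

Because the potential is quartic, the equation for the Wigner function $W$ has finitely many terms. For a function $\Phi(q,v,t)$ of the variables at one site,

$$
\frac d{dt}\int\Phi W=\int\Big(\partial_t\Phi+\mathcal L\Phi+\frac g4\hbar_t^2\,q\,\partial_v^3\Phi\Big)W,
$$

where $\mathcal L$ generates the classical flow (3).

To work with a positive density we use the Husimi function, whose averages we denote by $\mathbb E$. It is the convolution of $W$ with a Gaussian of variance $\hbar_t/2$ in every variable. The convolution replaces each coordinate $z$ in the operator above by $z-\frac12\hbar_t\partial_z$. The time dependence of the variance adds $-\frac34\hbar_t(\partial_q^2+\partial_v^2)$. Expanding, we find the exact equation

$$\frac d{dt}\mathbb E\Phi=\mathbb E(\partial_t\Phi+\mathcal L\Phi+\mathcal R\Phi).\tag{7}$$

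Here $\mathcal R$ is a finite sum, with bounded coefficients, of terms $\hbar_t^kq^i\partial^\alpha$ with $\max(i,1)\le|\alpha|\le\min(2k,4)$. The terms with $i>0$ are proportional to $g$.

The Husimi distribution of a linear combination of $q_j$ and $v_j$ is its quantum distribution convolved with a centered Gaussian. Its even quantum moments are therefore bounded by the Husimi ones, and its tail probabilities by twice the Husimi ones.

### 3.1 Massive case

For $M>0$, define

$$\kappa=\min({\rm Re}\,\Delta,1),\qquad \mu=M^2-\kappa(3-\kappa)\ge0,\qquad \bar v=v+\kappa q.$$

Then $\dot q=\bar v-\kappa q$ and $\dot{\bar v}=-(3-\kappa)\bar v-\mu q-gq^3+a^{-2}\nabla^2q$. At each site consider

$$\mathcal E=1+\bar\mu a^{2\kappa}q^2+D^2\big(\bar v^2+\tfrac12gq^4\big),\qquad D=a^{\kappa+\beta},$$

where $(\bar\mu,\beta)=(\mu,0)$ if $\mu>0$, and $(\bar\mu,\beta)=(1,\kappa/4)$ if $\mu=0$. Along the classical flow,

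$$
\dot{\mathcal E}=2(\bar\mu a^{2\kappa}-\mu D^2)q\bar v-D^2\big[(6-4\kappa-2\beta)\bar v^2+(\kappa-\beta)gq^4\big]+2D^2a^{-2}\bar v\nabla^2q .
$$

The first term vanishes if $\mu>0$, and is at most $a^{-\kappa/4}\mathcal E$ if $\mu=0$. The bracket is nonnegative. The last term is at most $Ca^{\beta-2}\sum_i\sqrt{\mathcal E_j\mathcal E_i}$, where $i$ runs over $j$ and its neighbors.

Using $|q|\le C\mathcal E^{1/4}$, one checks that $(1+|q|)^{|\alpha|}|\partial^\alpha\mathcal E|\le CD^{|\alpha|}\mathcal E$ for $1\le|\alpha|\le4$. Hence $|\mathcal R\mathcal E^s|\le C\hbar_tD^2\mathcal E^s\le Ca^{-1/2}\mathcal E^s$. Equation (7) gives

$$\frac d{dt}\mathbb E\,\mathcal E_j^s\le Ca^{-\kappa/4}\max_i\mathbb E\,\mathcal E_i^s .$$

The coefficient is integrable in time, so Gronwall's inequality yields

$$\langle q_j^{2s}\rangle+\langle\bar v_j^{2s}\rangle\le Ca^{-2\kappa s}.\tag{8}$$

This also holds for $g=0$, where the factors $1+|q|$ are not needed.

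### 3.2 Massless case

For $M=0$, take the positive definite function $\mathcal E=v^2+3qv+\frac92q^2+\frac12gq^4$. Without the Laplacian, $\dot{\mathcal E}=-3v^2-3gq^4$. Given $0<\delta\le1$, this is at most $-c\,\mathcal E$ on the set $\mathcal E\ge\delta^2$, for some $c=c(\delta)\in(0,\frac14]$.

We apply (7) to $u^s$, with $u=\max(\mathcal E-\delta^2,0)$ and $s\ge5$. The Laplacian contributes at most $Ca^{-2}u_j^{s-1}(1+\sum_iu_i)$, and $|\mathcal Ru^s|\le Ca^{-3}(u^{s-4}+u^s)$. By Young's inequality,

$$\frac d{dt}\mathbb Eu_j^s\le-cs\,\mathbb Eu_j^s+Ca^{-1}\max_i\mathbb Eu_i^s+Ca^{-s/2}.$$

Thus $\mathbb Eu_j^s\le Ca^{-cs}$. Since $c$ is independent of $s$, and $|q|>\delta$ implies $u>\delta^2$, we obtain for every $s$ and $\delta$

$$\langle q_j^{2s}\rangle+\langle v_j^{2s}\rangle\le C,\qquad {\rm Prob}(|q_j|>\delta)\le Ca^{-s}.\tag{9}$$

## 4. Classical correlations

In this section $0\le\Delta\le3/4$. We use the canonical variables

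$$x_j=a^\Delta q_j,\qquad p_j=a^{3-\Delta}(v_j+\Delta q_j),$$

and the wave function $\psi(x,t)$ on which $p_j=-i\partial_j$. This change of representation is a dilation and a quadratic phase, and it acts separately on system and environment. The equations of motion become

$$\dot x_j=a^{2\Delta-3}p_j,\qquad \dot p_j=\mathcal F_j\equiv-ga^{3-4\Delta}x_j^3+a^{1-2\Delta}(\nabla^2x)_j.\tag{10}$$

The accumulated strength of the interaction is

$$\gamma(t)=g\int_0^ta^{3-4\Delta}\,dt',\tag{11}$$

which diverges as $t\to\infty$. By (8) and (9), all moments of $x_j$ are bounded and $\|p_j^2\psi\|\le Ca^6$. Integrating (10) gives

$$\|p_j\psi\|\le C(1+\gamma).\tag{12}$$

We will also need to discard large fields. Let $\zeta$ depend on a bounded number of the $x_i$, and let it be bounded by a fixed polynomial in them and in $a$. Suppose that $\zeta$ vanishes on a box $|x_i|\le a^\eta$ with $\eta>0$ if $\Delta>0$, or on a box $|x_i|\le\delta$ if $\Delta=0$. Then

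$$\|\zeta\psi\|+\|\zeta p_j\psi\|\le Ca^{-s}\quad\text{for every } s.\tag{13}$$

To see this, replace $|\zeta|$ by a smooth majorant that vanishes on the box of half the size. Then use (8) or (9) together with the integration by parts

$$\|\zeta p_j\psi\|^2\le\|\zeta^2\psi\|\,\|p_j^2\psi\|+2\|\zeta(\partial_j\zeta)\psi\|\,\|p_j\psi\|.$$

We now look for real functions $F_j(x,t)$ such that $G_j=p_j-F_j$ stays much smaller than $p_j$. They are approximate solutions of the Hamilton–Jacobi equation, as in the long wavelength expansion of Salopek and Bond [18]. Define the error

$$R_j=\mathcal F_j-\partial_tF_j-a^{2\Delta-3}\sum_iF_i\,\partial_iF_j.$$

The Heisenberg derivative of $G_j$ is $R_j-a^{2\Delta-3}\sum_l[(\partial_lF_j)G_l-\frac i2\partial_l^2F_j]$. Therefore

$$
\frac d{dt}\|G_j\psi\|\le\|R_j\psi\|+a^{2\Delta-3}\sum_i\Big(\|(\partial_iF_j)G_i\psi\|+\tfrac12\|(\partial_i^2F_j)\psi\|\Big).\tag{14}
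$$

### 4.1 Massive case

For $\Delta>0$ we iterate, starting from $F^{(0)}=0$:

$$F_j^{(\nu+1)}=\int_0^t\Big[\mathcal F_j-a^{2\Delta-3}\sum_iF_i^{(\nu)}\partial_iF_j^{(\nu)}\Big]dt'.$$

Each iterate is an odd polynomial whose degree and spatial range are bounded in terms of $\nu$. The function $\theta=a^{2\Delta-3}\gamma$ obeys $\theta\le gta^{-2\Delta}\le Ca^{-\Delta}$, and so it is integrable. By induction, the coefficients of every iterate are at most $C\gamma$.

Let $d_\nu$ be the largest modulus of a coefficient of $F^{(\nu+1)}-F^{(\nu)}$. The time derivative of this difference is the error $R$ of $F^{(\nu)}$, and its coefficients are at most $C\theta d_{\nu-1}$. It follows that $d_\nu\le Ca^{\max(3-\nu\Delta/2,\,0)}$.

We fix $\nu\ge1+6/\Delta$ and take $F=F^{(\nu)}$. The first and last terms of (14) are then at most $Ca^{-\Delta}$. On a box $|x_i|\le a^\eta$ with $\eta$ small, $a^{2\Delta-3}|\partial_iF_j|\le Ca^{-\Delta/2}$. The outside of the box is negligible by (13). Gronwall's inequality gives

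$$\|G_j\psi\|\le C.\tag{15}$$

Running the same iteration without the Laplacian produces an on-site polynomial $-\gamma f_0(x_j)$. It equals $-\gamma x_j^3$ plus terms of degree at least five. Since $\theta\le Ca^{-\Delta/2}\gamma^{-\Delta/6}$, the coefficients of $f_0-x^3$ are at most

$$C\gamma^{-1}\int_0^t\theta\gamma\,dt'\le C\gamma^{-\Delta/6}.$$

By induction, the two iterations differ by coefficients of size at most $C\int_0^ta^{1-2\Delta}dt'$. The Cauchy–Schwarz inequality bounds this by $C\sqrt\gamma$. Thus

$$F_j=-\gamma f_0(x_j)+\sqrt\gamma\;r_{0j}(x),\tag{16}$$

where $r_{0j}$ is a local polynomial with bounded coefficients.

### 4.2 Massless case

For $\Delta=0$ no finite number of iterations suffices. We use instead the center manifold theorem [19]. It states that an equilibrium of a $C^k$ vector field, with $2\le k<\infty$, has a locally invariant $C^k$ manifold tangent to its center subspace.

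Applied to $\dot q=v$, $\dot v=-3v-gq^3$, the theorem gives a function $w$ of any prescribed finite smoothness such that, near the origin,

$$3w+ww'+gx^3=0,\qquad w(x)=-\tfrac13gx^3+O(x^4).$$

We apply it again to the system $\dot x=w(x)$, $\dot{\tilde x}=w(\tilde x)$, $\dot z=-[1+w'(x)]z+\tilde x-x$. This gives a $C^3$ function $z(x,\tilde x)$ with

$$[1+w'(x)]z+w(x)\partial_xz+w(\tilde x)\partial_{\tilde x}z=\tilde x-x.$$

Fix $0<\epsilon\le1$ and an integer $d\ge3/\epsilon$, and take $w\in C^{d+3}$. Choose $\delta$ so that both equations hold for $|x|,|\tilde x|\le\delta$, with $|w'|\le\epsilon$ and $|3w'''/g+6|\le\frac12$ there. Extend $w$ and $z$ with compact support, and set

$$F_j=a^3w(x_j)+aZ_j,\qquad Z_j=\ell^{-2}\sum_{i\sim j}z(x_j,x_i).$$

On the box $|x_i|\le\delta$, the terms of order $a^3$ and $a$ in the error cancel, leaving $R_j=-a^{-1}\sum_iZ_i\partial_iZ_j$. On the same box, $a^{-3}\sum_i|\partial_iF_j|\le\epsilon+Ca^{-2}$. The last term in (14) is bounded. Using (13) and Gronwall's inequality,

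$$\|G_j\psi\|\le Ca^\epsilon.\tag{17}$$

To count preimages later, we replace $w$ by a piecewise polynomial, a device familiar from Yomdin's work on entropy [20]. Interpolate $-3w'''/g$ continuously by polynomials of degree $d-1$ on $\lceil a^\epsilon\rceil$ equal subintervals of $[-\delta,\delta]$. Integrate three times from the origin, and call the result $f_0$. It differs from $-3w/g$ by at most $Ca^{-\epsilon d}\le Ca^{-3}$ in the $C^3$ norm. Since $\gamma=g(a^3-1)/3$, the form (16) holds on the box at late times, with $r_{0j}$ bounded in $C^3$.

### 4.3 A common form

Let $\varrho=\gamma^\eta$, with $\eta$ small, in the massive case, and let $\varrho=\delta$ in the massless case. Define $f=f_0$ on $[-\varrho,\varrho]$, and continue it outside with constant third derivative. Define $r_j$ by multiplying $r_{0j}$ by a smooth cutoff in each of its variables, equal to one for $|x_i|\le\varrho/2$ and to zero for $|x_i|\ge\varrho$.

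This changes $F_j$ by at most $\gamma$ times a fixed polynomial, on a set of probability $O(\gamma^{-s})$ for every $s$. The bounds (15) and (17) therefore survive. At late times we have

$$
\|G_j\psi\|\le CB,\qquad G_j=p_j-F_j,\qquad F_j=-\gamma f(x_j)+\sqrt\gamma\,r_j(x),\tag{18}
$$

where $B=1$ if $\Delta>0$ and $B=a^\epsilon$ if $\Delta=0$. The two functions have these properties:

1. The function $f$ is $C^3$, with $f(0)=f'(0)=f''(0)=0$ and $5\le f'''\le7$. It consists of at most $CB$ polynomial pieces of bounded degree.
2. The function $r_j$ depends only on sites within a bounded distance of $j$. It satisfies $\|r_j\psi\|\le C$, and its derivatives up to third order are at most $C\gamma^{1/4}$.

Since $F_j$ is real, $\big|\partial_j|\psi|\big|\le|G_j\psi|$ pointwise. Thus (18) also prevents the distribution of the field from being too narrow.

## 5. Decoherence

### 5.1 Entropy of the long wavelength modes

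We continue with $0\le\Delta\le3/4$. Applying (6) to the pairs $(\gamma^{1/2}x_j,\gamma^{-1/2}p_j)$ and using (12), we get $S\le N\ln\gamma+Cn$.

For the lower bound we use Holevo's inequality [21]. It implies that the mutual information between measurements made separately on system and environment is at most $S$. We choose joint measurements of coordinates and momenta, whose mutual information was studied as an entanglement witness in [22].

Let $\tau=\gamma^{-1/2}$. At each site add an auxiliary pair with $[\chi_j,\chi'_j]=-i$, in the centered Gaussian state with $\langle\chi_j^2\rangle=\tau^2/2$ and $\langle\chi_j'^2\rangle=\gamma/2$. We measure the commuting variables

$$X=x+\chi,\qquad Y=-\gamma^{-1}(p+\chi'),$$

and from now on $\mathbb E$ is the average over the outcomes. The auxiliary state is also a product over Fourier modes, so this measurement acts separately on system and environment. As an operator,

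$$Y_j-f(X_j)=-\gamma^{-1}(G_j+\chi'_j)-\tau r_j(x)+f(x_j)-f(x_j+\chi_j).$$

Since $B\le C\sqrt\gamma$, Eq. (18) gives

$$\mathbb E\,[Y_j-f(X_j)]^2\le C\tau^2.\tag{19}$$

We keep the following $2N$ outcomes of the system and $n$ outcomes of the environment:

$$U_<=(\Pi X,\ \Pi Y),\qquad U_>=\big((1-\Pi)X,\ \Pi\sigma Y\big).$$

The last entry belongs to the environment by (4).

Let $h$ and $\mathsf H$ denote the differential and Shannon entropies. Let $[U]$ be the vector $U$ rounded to a grid of mesh $\tau$ in orthonormal coordinates. For vectors with at most $2n$ components, we use three standard consequences of the maximum entropy bounds [23]:

- If $\mathbb E|U|^2\le Cn$, then $h(U)\le Cn$ and $\mathsf H([U])\le\dim U\,\ln(1/\tau)+Cn$.
- One always has $\mathsf H([U])\ge h(U)+\dim U\,\ln(1/\tau)$.
- If $\mathbb E|U-U'|^2\le Cn\tau^2$, then $\mathsf H([U]\,\big|\,[U'])\le Cn$.

Let $U^0_<$ and $U^0_>$ be obtained by replacing $Y$ by $f(X)$. By (19), this changes the entropies of the rounded vectors by at most $Cn$. Moreover, $(X,Y)$ is within mean square distance $Cn\tau^2$ of $([X],f([X]))$. The joint entropy of $[U_<]$ and $[U_>]$ is therefore at most $\mathsf H([X])+Cn\le n\ln(1/\tau)+Cn$. Holevo's inequality becomes

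$$S\ge N\ln\gamma+h(U^0_<)+h(U^0_>)-Cn.\tag{20}$$

It remains to bound the two differential entropies from below, with an error proportional to $n$.

Stam's inequality [24] states that $h(|\psi|^2)\ge\frac n2\ln\big(\pi en/2\|\nabla|\psi|\|^2\big)$. Adding independent noise cannot lower the entropy, so (18) gives

$$h(X)\ge-n\ln B-Cn.\tag{21}$$

We next need two general inequalities. Suppose that a $C^1$ map $T:\mathbb R^n\to\mathbb R^n$ has almost surely nonzero Jacobian, and that every point has at most $\mathcal N$ nondegenerate preimages. The change of variables formula gives

$$h(T(X))\ge h(X)+\mathbb E\ln|\det T'(X)|-\ln\mathcal N.\tag{22}$$

Second, let $u$ be a random vector with $\mathbb Eu_j^2\le C$, and let each $z_j$ be a real function of $u_1,\dots,u_{j-1}$. Then

$$\sum_j\mathbb E\ln\Big(1+\frac1{|u_j-z_j|}\Big)\le Cn-2h(u).\tag{23}$$

Indeed, the function $(1+|u_j-z_j|^{-1})^{1/2}/(1+u_j^2)$ has an integral over $u_j$ that is bounded uniformly in $z_j$. Positivity of the relative entropy with respect to this density, once normalized, gives

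$$h(u_j|u_1,\dots,u_{j-1})\le C-\tfrac12\mathbb E\ln(1+|u_j-z_j|^{-1}).$$

Summing over $j$ proves (23).

Now set $u_j=f'(X_j)$. The function $f'$ is at most two-to-one, and $|f''(x)|\ge|x|$. Using (22), and then (23) for the vector $X$ with $z_j=0$, we find $h(u)\ge3h(X)-Cn$.

The coupling between system and environment enters through the determinant

$$\mathcal D(u)=\det\big[\Pi\,{\rm diag}(\sigma_ju_j)\,\Pi\big],$$

taken on the system subspace. Each $u_j$ multiplies a matrix of rank one, so $\mathcal D$ is affine in each $u_j$. Also $\mathcal D(\sigma_1,\dots,\sigma_n)=1$.

We pass from $\sigma$ to $u$ one variable at a time. Let $\mathcal D_j=\mathcal D(u_1,\dots,u_j,\sigma_{j+1},\dots,\sigma_n)$. Whenever $\mathcal D_{j-1}\ne0$, either $\mathcal D_j=\mathcal D_{j-1}$, or

$$
\left|\frac{\mathcal D_{j-1}}{\mathcal D_j}\right|=\frac{|\sigma_j-z_j|}{|u_j-z_j|}\le(1+|u_j|)\Big(1+\frac1{|u_j-z_j|}\Big),
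$$

where the root $z_j$ depends only on the preceding variables. Since $u$ has a density, all the $\mathcal D_j$ are almost surely nonzero. Taking logarithms and using (23) and (21),

$$\mathbb E\ln|\mathcal D(u)|\ge2h(u)-Cn\ge-6n\ln B-Cn.$$

Finally, consider the two maps

$$T_>(X)=\big((1-\Pi)X,\ \Pi\sigma f(X)\big),\qquad T_<(X)=\big((1-\sigma\Pi\sigma)X,\ \Pi f(X)\big).$$

Both have block triangular derivatives, with Jacobian $\pm\mathcal D(u)$. Their domain splits into at most $(CB)^n$ boxes, on each of which they are polynomials of bounded degree. By Bézout's theorem, the number of nondegenerate preimages in one box is at most the product of the degrees. Thus $\ln\mathcal N\le n\ln B+Cn$, and (22) shows that both images have entropy at least $-8n\ln B-Cn$.

The vector $T_>(X)$ is $U^0_>$. By (4), $T_<(X)$ consists of $U^0_<$ and $n-2N$ further orthonormal components of $X$, whose entropy is at most $Cn$. Subadditivity then gives the same lower bound for $h(U^0_<)$. Substituting in (20), we obtain at late times

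$$\boxed{\,N\ln\gamma-16\,n\ln B-Cn\ \le\ S\ \le\ N\ln\gamma+Cn\,}\qquad 0\le M^2\le\tfrac{27}{16}.\tag{24}$$

For $M>0$ we have $B=1$, and the entropy is determined up to a bounded amount per site. For $M=0$ we have $\ln B=\epsilon t$ with $\epsilon$ arbitrary, and $S=3Nt+n\,o(t)$. This proves (1) up to and including the threshold. Since $C$ is independent of $L$, the volume may be sent to infinity, at fixed $\Lambda$, before the time.

### 5.2 Off-diagonal elements

The entropy does not identify the basis in which the interference is lost. For a displacement $y$ in the system subspace, we therefore consider

$$\mathcal C(y,t)=\int dx_<\,\big|\rho_{\rm r}(x_<+y,\,x_<;t)\big|,\qquad \mathcal C(0,t)=1.$$

Choose a site $j$ with $|y_j|=\max_i|y_i|\equiv|y|_\infty$, and set $\Gamma=\gamma|y|_\infty$. Since $\mathcal C\le1$, we may assume that $\Gamma\ge1$.

We will integrate by parts along a direction $b$ of the environment. Let $\mathcal K$ be the set of wave vectors whose components are all smaller than $\pi/4\ell$ in modulus, and let $\vec s_i$ be the position of site $i$. Define

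$$b_i=\sigma_i\sigma_j\,\Big|\frac1{|\mathcal K|}\sum_{\vec k\in\mathcal K}e^{{\rm i}\vec k\cdot(\vec s_i-\vec s_j)}\Big|^2.$$

Then $\Pi b=0$, $b_j=1$ and $\sum_i|b_i|=n/|\mathcal K|\le8^3$.

Let $\Omega(x)=\psi(x+y)\psi^*(x)$. For a suitable phase $\vartheta(x_<)$ we have $\mathcal C=\int\vartheta\,\Omega\,d^nx$. By (18), the derivative of $\Omega$ along $b$ is

$$\partial_b\Omega={\rm i}\Gamma V\Omega+\mathcal Q,\qquad V=\frac1\Gamma\sum_ib_i\,[F_i(x+y)-F_i(x)],\qquad \int|\mathcal Q|\le CB.$$

The terms $r_i$ contribute at most $C\gamma^{-1/4}$ to $\partial_j^2V$ and to $\partial_bV$. Since $5\le f'''\le7$, at late times

$$|\partial_j^2V|\ge4,\qquad |\partial_bV|\le C+7\sum_ib_i^2\,(|x_i|+|x_i+y_i|).$$

The moment bounds and the Cauchy–Schwarz inequality then give $\int|\partial_bV|\,|\Omega|\le C$.

For $0<\omega\le1$ we split the integral using

$$1=\frac{{\rm i}\omega}{V+{\rm i}\omega}+\frac V{V+{\rm i}\omega}.$$

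In the second part we substitute $V\Omega=(\partial_b\Omega-\mathcal Q)/{\rm i}\Gamma$ and integrate by parts. The phase $\vartheta$ is constant along $b$, so this part is at most $CB/\Gamma\omega^2$.

For the first part, $|\partial_j^2V|\ge4$ implies that the set of $x_j$ where $|V|\le\alpha$ has length at most $C\sqrt\alpha$. Hence $\int dx_j\,\omega/|V+{\rm i}\omega|\le C\sqrt\omega$. The integral of $\sup_{x_j}|\Omega|$ over the other variables is at most $\int\big|\partial_j|\Omega|\big|\le2\|G_j\psi\|$. This part is therefore at most $CB\sqrt\omega$. Choosing $\omega=\Gamma^{-2/5}$, we obtain at late times

$$\boxed{\ \mathcal C(y,t)\le CB\,\big(\gamma\,|y|_\infty\big)^{-1/5}\ }\qquad 0\le M^2\le\tfrac{27}{16}.\tag{25}$$

This decay does not come from a narrowing of the diagonal. A pure state with the same diagonal would have $\mathcal C_{\rm pure}\ge\int|\psi(x+y)||\psi(x)|$. Also, $\mathcal C\ge{\rm Re}\langle e^{{\rm i}p\cdot y}\rangle$. With $|y|_1=\sum_i|y_i|$, Eqs. (18) and (12) give

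$$\mathcal C_{\rm pure}\ge1-CB^2|y|_1^2,\qquad \mathcal C\ge1-C\gamma^2|y|_1^2.\tag{26}$$

For $M>0$ on a given lattice, the distribution of $x$ thus keeps a width of order one, while the coherence length is of order exactly $1/\gamma$.

### 5.3 Heavier fields and conformal coupling

Now let $M^2>27/16$, so that $\kappa>3/4$. Let $e_1,e_2$ be real solutions of $\ddot e+3\dot e+M^2e=0$ with $e_1\dot e_2-e_2\dot e_1=a^{-3}$. Both are bounded by $Ca^{-\kappa}$. The operators

$$Q_j=a^3(\dot e_2q_j-e_2v_j),\qquad P_j=a^3(e_1v_j-\dot e_1q_j)$$

are canonical pairs. By (3),

$$\frac d{dt}\big[a^3(ev_j-\dot eq_j)\big]=e\,\big[-ga^3q_j^3+a(\nabla^2q)_j\big].$$

By (8), the right side applied to the state has norm at most $C(a^{3-4\kappa}+a^{1-2\kappa})$, which is integrable in time. Hence $\langle Q_j^2+P_j^2\rangle\le C$, and (6) bounds the entropy.

Let $\mathcal U_0$ be the evolution with $g=0$, which does not couple system and environment. The time derivative of $\mathcal U_0^{-1}\psi(t)$ has norm at most $Cna^{3-4\kappa}$, so this vector converges. The purity is continuous in the state and never vanishes. We conclude that

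$$\boxed{\ S\le Cn\ \text{ for all } t,\qquad \lim_{t\to\infty}{\rm Tr}\,\rho_{\rm r}^2>0\ }\qquad M^2>\tfrac{27}{16},\tag{27}$$

where the limit is taken on a given lattice. This completes the proof of (1).

If system and environment are initially uncorrelated, we can say more. Duhamel's formula and (8) for $g=0$ show that $\psi(t)$ stays within a distance $C_0n\lambda$ of a product state, with $C_0$ independent of $\lambda$. The largest eigenvalue of $\rho_{\rm r}$ is then at least $1-(C_0n\lambda)^2$. Thus ${\rm Tr}\,\rho_{\rm r}^2\ge1-2(C_0n\lambda)^2$ at all times and for every $\Lambda$.

## 6. Conclusions

We have determined the late-time decoherence of the model (2) for every $\lambda>0$ and $M^2\ge0$. In units of $H$, the results are:

| Effective mass | Entropy $S$ | Coherence |
|---|---|---|
| $M^2=0$ | $3Nt+n\,o(t)$ | $\mathcal C$ decays exponentially |
| $0<M^2<27/16$ | $(3-4\Delta)Nt+O(n)$ | $\mathcal C$ decays exponentially |
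| $M^2=27/16$ | $N\ln t+O(n)$ | $\mathcal C$ decays at least as $t^{-1/5}$ |
| $M^2>27/16$ | $O(n)$ | the purity has a positive limit |

The rate per mode is independent of the coupling, the initial state, the lattice spacing and the critical wavelength.

For $m=0$ the threshold is $\xi=9/64$, slightly below the conformal value $1/6$. The conformal field of [2,3] therefore undergoes only a finite amount of decoherence, for any $\Lambda$. The Hubble radius criterion found there concerns the size of this finite effect.

Below the threshold, the infrared sector decoheres even when $\Lambda\gg H$. Take any band of $N'$ modes inside the system. Its mutual information with the environment is $S_{\rm band}+S-S_{\rm rest}$, where "rest" denotes the other system modes. Equation (24) applies to all three terms, so this mutual information grows at the rate $2N'(3-4\Delta)$. The modes with $k\ge\Lambda$ thus suffice to decohere every band.

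The scope of these results is set by the regulator. The cutoff is comoving, as is the critical wavelength in [2,3], so every mode eventually leaves the Hubble radius. Environment modes that have crossed it are the ones that Sano and Tokuda [12] identify as a source of decoherence robust under time averaging. Our constants are not uniform as $\ell\to0$, however. With a fixed physical cutoff, new modes would enter continually and could change the exponent and the threshold. We have not treated that problem, nor the symmetry breaking case $M^2<0$.
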